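# The elasticity threshold for fast collisions of fractional solitons in bimodal fiber cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two fractional nonlinear Schrödinger equations (FNLSEs) with Lévy index (LI) $1<\alpha\le2$, coupled by cross-phase modulation (XPM) and separated by a group-velocity (GV) mismatch $c$. Outcomes of soliton collisions in this system were previously charted by simulations. We determine the large-$c$ part of the chart rigorously, and uniformly in $\alpha$. A collision leaves an explicit defect of size $c^{-2}$ on each soliton. The defect is a mere shift for $\alpha=2$, but it makes sufficiently fast collisions inelastic for every $\alpha<2$. Over long propagation distances, the collision is asymptotically elastic if and only if $(\alpha-1)c^4\to\infty$. If $(\alpha-1)c^4\to0$, both solitons broaden by an arbitrarily large factor, however fast the collision is. Thus the boundary of the elastic region diverges as $(\alpha-1)^{-1/4}$.

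**Keywords:** fractional nonlinear Schrödinger equations; wavelength-division multiplexing; inelastic collisions of solitons; normal forms; virial identity

## I. Introduction

Collisions between solitons in different channels are a basic source of crosstalk in optical fibers. With ordinary dispersion, a fast collision produces a phase shift $\sim c^{-1}$ and a position shift $\sim c^{-2}$ [1]. Perturbation theory shows that weak third-order dispersion adds radiation at order $c^{-2}$ [2], which is the closest antecedent of our collision law. Rigorous results for the ordinary Laplacian include the persistence of fast solitons over distances $\sim\log c$ [3] and descriptions of collisions in other regimes [4].

Fractional dispersion has been realized in a fiber cavity [5]. Zangmo, Mayteevarunyoo and Malomed [6] introduced the corresponding two-channel system and charted its collisions numerically in the $(\alpha,c)$ plane. They classified the collisions as completely elastic at $|c|>1.8$ for $\alpha=1.5$ and at $|c|>3$ for $\alpha=1.2$. For $\alpha=1.1$ they found slow vibrations, and even near destruction, of the solitons. Later studies have addressed fractional vector solitons [7] and two-soliton states of a single FNLSE [8]. We know of no analytical result on the boundaries of the chart.

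The present work finds the exact leading inelastic effect and the sharp scaling of the elastic boundary. The main difficulty is that the boundary runs off to $\alpha=1$, where the soliton becomes critical and responds to the collision only after a distance $\sim c^2$. We use modulation theory [9], normal forms [10], and localized virial identities of the type developed for critical equations [11]. The profile $S_k$ below comes from the analysis of the half-wave equation [12]. A formal theory of nearly critical solitons with ordinary dispersion was given in Ref. [13].

The model and auxiliary estimates are presented in Section II. The results are stated and proved in Section III, and Section IV concludes the paper.

## II. The model

### A. The equations and the input

The system is
$$iu_z=\Omega u-(|u|^2+2|v|^2)u,\qquad i(v_z+cv_\tau)=\Omega v-(|v|^2+2|u|^2)v, \tag{1}$$
where $\Omega=\omega(D)$, $\omega(p)=|p|^\alpha/2$, $D=-i\partial_\tau$, and we may take $c>0$. The cubic terms have the focusing sign, which the bright solitons of Ref. [6] require; the opposite sign is printed there. We write
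$$\eta=\alpha-1,\qquad \delta=c^{-2},\qquad \langle f,h\rangle=\mathrm{Re}\int f\bar h,\qquad \|f\|_{(j)}=\|f\|_{H^{j\alpha/2}} .$$
The $L^2$ norm is $\|\cdot\|$, and $\langle x\rangle=(1+x^2)^{1/2}$.

The solitons are $e^{ikz}Q_k$, where
$$\Omega Q_k+kQ_k=Q_k^3,\qquad Q_k(\tau)=k^{1/2}Q_1(k^{1/\alpha}\tau),\qquad M_k:=\|Q_k\|^2=k^{\eta/\alpha}M .$$
As in Ref. [6], two solitons with $k=1$ are launched. We take their separation to be $c$:
$$u=e^{-i}Q_1(\tau),\qquad v=e^{-i}Q_1(\tau+c)\qquad\text{at } z=-1. \tag{2}$$
The solution is smooth and global, because the problem is subcritical for $\alpha>1$. By uniqueness, $v(\tau,z)=u(cz-\tau,z)$. Every statement about $u$ therefore applies to $v$ too, and
$$iu_z=\Omega u-(|u|^2+W)u,\qquad W=2|u(cz-\tau,z)|^2. \tag{3}$$
Let $\mathcal H(u)=\langle\Omega u,u\rangle-\frac12\int|u|^4$ and $P(u)=\langle Du,u\rangle$. Conservation of the norm and of the total Hamiltonian gives
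$$\|u\|^2=M,\qquad 2\mathcal H(u)-cP(u)-\int W|u|^2=2\mathcal H(Q_1)+O(c^{-4}). \tag{4}$$

### B. The solitons

Define
$$Lf=L_+\mathrm{Re}f+iL_-\mathrm{Im}f,\qquad L_+=\Omega+k-3Q_k^2,\qquad L_-=\Omega+k-Q_k^2 .$$
We use the following results of Frank and Lenzmann [14], valid for $1\le\alpha<2$ and classical for $\alpha=2$.

- Up to normalization, $Q_1$ is the unique positive even minimizer of $\langle(\Omega+1)f,f\rangle/\|f\|_{L^4}^2$. It decreases in $|\tau|$.
- $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $Q_k'$.
- $L_-\ge0$, and its kernel is spanned by $Q_k$.

Let a dot denote $\partial_k$, and let $\Lambda=\frac12+x\partial_x$. Then
$$L(iQ_k)=LQ_k'=0,\qquad L\dot Q_k=-Q_k,\qquad \Lambda Q_k=\alpha k\dot Q_k-\tfrac\eta2Q_k. \tag{5}$$
Since $\Lambda Q_k\perp Q_k$, there is a unique real even $S_k\perp Q_k$ with $L_-S_k=\Lambda Q_k$. It satisfies
$$\langle\dot Q_k,S_k\rangle=\langle L_-S_k,S_k\rangle/(\alpha k)>0 .$$

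Fix $\kappa\in(0,1/2]$ and let $k\in[\kappa,2]$. The positive constants $a,C$, and those implied by $\lesssim$, may depend on $\kappa$ and on Sobolev indices, but not on $\alpha$ or $c$. A function is called *localized* if it and each of its derivatives are $\lesssim\langle x\rangle^{-2}$.

**Lemma 1.** *The profiles $Q_k,\dot Q_k,\Lambda Q_k,S_k$ are localized, and depend continuously on $(\alpha,k)\in[1,2]\times[\kappa,2]$ in every $H^n$. The operator $\Omega$ preserves localization. Moreover,*
$$\langle Lf,f\rangle\ge a\|f\|_{(1)}^2-C\sum_{h\in\{Q_k,\,iQ_k,\,Q_k',\,S_k\}}\langle f,h\rangle^2. \tag{6}$$
*For $\eta\ge\eta_0>0$, the term with $S_k$ may be omitted, with constants depending on $\eta_0$.*

*Proof.* The variational characterization bounds $Q_1$ uniformly in $H^{1/2}$. Iterating $Q_1=(\Omega+1)^{-1}Q_1^3$ then bounds it in every $H^n$.

The symbols $(\omega+k)^{-1}$ and $\omega\langle p\rangle^{-4}$ are bounded in $L^2$, and their second derivatives are measures of uniformly bounded variation. Their convolution kernels are thus in $L^2$ and $O(x^{-2})$, so they preserve bounds $\langle x\rangle^{-s}$ with $0\le s\le2$. This proves the claim about $\Omega$. Monotonicity gives $Q_1\lesssim\langle x\rangle^{-1/2}$, and two iterations give $Q_1\lesssim\langle x\rangle^{-2}$. The derivatives follow by induction.

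These bounds give compactness as $\alpha$ varies. Every limit is a minimizer, so uniqueness gives continuity of $Q_k$, and hence of the other profiles. Their localization follows from Eq. (5) and the equations $\dot Q_k=(\Omega+k)^{-1}(3Q_k^2\dot Q_k-Q_k)$ and $S_k=(\Omega+k)^{-1}(Q_k^2S_k+\Lambda Q_k)$.

Next, $\langle L_+^{-1}Q_k,Q_k\rangle=-\dot M_k/2\le0$, so $L_+\ge0$ on $Q_k^\perp$ [9]. A null vector of this restricted form solves $L_+f=\mathrm{const}\cdot Q_k$, so it lies in $\mathrm{span}(\dot Q_k,Q_k')$. Orthogonality to $Q_k'$ and $S_k$ forces it to vanish. For $\eta>0$, orthogonality to $Q_k'$ and $Q_k$ already does so.

If (6) failed, there would be a normalized sequence $f_n$, with convergent $(\alpha_n,k_n)$, whose scalar products in (6) tend to zero and for which $\limsup\langle Lf_n,f_n\rangle\le0$. The potential terms are compact, so a weak limit would be a nonzero null vector obeying all the orthogonality conditions. This is a contradiction. ∎

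### C. The phase step imposed by XPM

An operator has *order $m$ and size $b$* if it maps $H^{s+m}$ to $H^s$ with norm $\lesssim b$ for each $s$. By Schur's test, this holds when its Fourier kernel is bounded by $\langle p\rangle^mh(p-q)$, with $\int\langle p\rangle^Nh\,dp\lesssim b$ for every $N$.

Put $\hat f(p)=(2\pi)^{-1}\int fe^{-ipx}dx$ and $\omega[p,q]=(\omega(p)-\omega(q))/(p-q)$, and likewise for other symbols. The commutator of $\omega(D)$ with a function $\vartheta$ has the kernel $-i\omega[p,q]\widehat{\vartheta'}(p-q)$. Commuting a kernel operator with $\omega(D)$ multiplies its kernel by $(p-q)\omega[p,q]$. Thus a commutator with $(\Omega+k)^j$ raises the order by only $j\alpha-1$.

A soliton passing through the position $\xi$ imprints the phase
$$\phi(x)=-c^{-1}\Phi_k(x-\xi),\qquad \Phi_k(x)=2\int_{-\infty}^xQ_k^2 .$$
Define the symmetric operators $\mathcal R_1=i[\Omega,\phi]$ and
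$$\mathcal R=e^{-i\phi}\Omega e^{i\phi}-\Omega=\int_0^1e^{-is\phi}\mathcal R_1e^{is\phi}\,ds. \tag{7}$$
Both have order $\eta$ and size $c^{-1}$.

**Lemma 2.** *For localized $h$ and arbitrary $f$,*
$$\|\mathcal Rh\|_{H^n}+\|\mathcal R_1h\|_{H^n}\lesssim c^{-1}\langle\xi\rangle^{-3/2},\qquad \|\mathcal Rf\|_{H^{s-\alpha}}\lesssim c^{-1}\langle\xi\rangle^{-1}\|(x+i)f\|_{H^s}.$$

*Proof.* Let $\phi_0$ be the limit of $\phi$ at $-\infty$ if $\xi\ge0$, and at $+\infty$ otherwise. Put $\vartheta=e^{i\phi}-e^{i\phi_0}$, so that $\mathcal R=e^{-i\phi}[\Omega,\vartheta]$. The function $\vartheta$ and its derivatives are $O(c^{-1})$ everywhere and $O(c^{-1}\langle\xi\rangle^{-3})$ for $|x|\le|\xi|/2$. Hence
$$\|\vartheta h\|_{H^n}\lesssim c^{-1}\langle\xi\rangle^{-3/2}, \tag{8}$$
and $\vartheta/(x+i)$ is a multiplier of size $c^{-1}\langle\xi\rangle^{-1}$. Apply (8) to $h$ and $\Omega h$ for the first bound, and use $[\Omega,x]=-i\omega'(D)$ for the second. For $\mathcal R_1$, replace $\vartheta$ by $\phi-\phi_0$. ∎

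## III. Soliton-soliton collisions

The collision occupies the interval $|z|\lesssim1/c$, so it is over at $z_1=c^{-1/5}$. We follow the solitons over distances of order
$$\ell=c^2\quad(\alpha\le3/2),\qquad \ell=c\quad(\alpha>3/2).$$
Their distortion is measured by
$$d(z)=\inf_{\theta,y}\|u(z)-e^{i\theta}Q_1(\cdot-y)\|_{(3)} .$$

**Theorem 1 (the collision law).** *Uniformly in $1<\alpha\le2$, in $H^3$,*
$$u(z_1)=e^{i(z_1+2M/c)}\left(Q_1+c^{-2}g\right)+O(c^{-11/5}),\qquad g=\alpha M|D|^{\alpha-2}Q_1'. \tag{9}$$
*The coefficient $\nu(\alpha)=\langle L_+g,g\rangle$, taken at $k=1$, is continuous on $[1,2]$, positive for $\alpha<2$, and zero for $\alpha=2$.*

**Theorem 2 (above the threshold).** *For every $T\ge1$ there is $C_T$ such that $(\alpha-1)c^4\ge C_T$ implies*
$$d(z)\le\frac{C_T}{c^2\sqrt{\alpha-1}}\qquad (z_1\le z\le T\ell).$$
*For fixed $\alpha<2$ and large $c$, one also has $d(z)\ge a_{T,\alpha}c^{-2}$ on this whole interval, and*
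$$\mathcal H(u(z))-\mathcal H(Q_1)=(\nu(\alpha)+o(1))\,c^{-4}\qquad (z_1\le z=o(\ell)). \tag{10}$$

**Theorem 3 (at and below the threshold).**

*(a) There is an absolute constant $a>0$ with the following property. If $\sigma\ge1$, $c\ge c_0(\sigma)$ and $(\alpha-1)c^4\le\sigma$, then at some $z\in[z_1,c^2]$ the peak power $\max|u|^2$ differs from its input value by a fraction at least $a/\sigma$.*

*(b) For every $\kappa\in(0,1/2]$ there are positive $\sigma_\kappa,T_\kappa,c_\kappa,C_\kappa$ with the following property. If $c\ge c_\kappa$ and $(\alpha-1)c^4\le\sigma_\kappa$, then at some $z\le T_\kappa c^2$ the field $u$ is within $C_\kappa c^{-2}$ of $Q_\kappa$ in $H^{3\alpha/2}$, up to a shift and a phase. The peak power has then been multiplied by $\kappa$, and the width by $\kappa^{-1/\alpha}$, to leading order.*

### A. The passage of the solitons: proof of Theorem 1

Let $\rho(z)=c^{-1}\langle cz\rangle^{-3/2}$. Then
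$$\int\rho\,dz\lesssim c^{-2},\qquad \int_{|z|\ge z_1}\rho\,dz\lesssim c^{-12/5},\qquad \rho\le c^{-11/5}\ \text{ for } |z|\ge z_1 .$$
Take $k=1$, $\xi=cz$ and $\psi=2M/c+\phi$, so that $\psi_z=2Q_1^2(\tau-cz)$. The function $u_a=e^{i(z+\psi)}Q_1$ solves Eq. (3) up to the residual
$$r=e^{iz}[\Omega,e^{i\psi}]Q_1,\qquad \|r\|_{H^5}\lesssim\rho .$$
Precisely, $f=u-u_a$ obeys $if_z=\Omega f-[\mathcal N(u)-\mathcal N(u_a)]+r$, where $\mathcal N$ is the cubic term of Eq. (3).

The map $\mathcal N$ is locally Lipschitz on $H^5$, uniformly in $c$, and $\|f(-1)\|_{H^5}\lesssim c^{-5/2}$ by (8). Gronwall's inequality therefore gives
$$\|f(z)\|_{H^5}\lesssim c^{-5/2}+\int_{-1}^z\rho\,dz'\qquad(|z|\le1).$$

For $|z|\le z_1$ it follows that, in $H^3$,
$$f_z=-ir+O(c^{-2}),\qquad r=i[\Omega,\psi]Q_1+O(z_1\rho).$$
Integrating from $-z_1$ to $z_1$, and then extending the integral by Lemma 2, we obtain
$$f(z_1)=\int_{-\infty}^{\infty}[\Omega,\psi]Q_1\,dz+O(c^{-11/5}).$$
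Now $\int[\psi(\tau,z)-\psi(0,z)]\,dz=-2M\tau/c^2$. The integrand has a fixed sign, and $\tau Q_1,\tau\Omega Q_1\in L^2$. By dominated convergence, the integral of the commutator equals
$$-2Mc^{-2}[\Omega,\tau]Q_1=2Mc^{-2}\,i\omega'(D)Q_1=c^{-2}g .$$
Also, $u_a(z_1)=e^{i(z_1+2M/c)}Q_1+O(c^{-11/5})$ by (8). This proves Eq. (9).

The function $g$ is real, odd, and continuous in $\alpha$. On odd functions $L_+\ge0$, with null space spanned by $Q_1'$. Since $\hat Q_1(0)>0$, the function $g$ is proportional to $Q_1'$ only for $\alpha=2$. ∎

### B. The propagation after the collision

From now on $Q=Q_k$ and $S=S_k$. For $z\ge z_1$ we write
$$u=e^{i(\gamma+\phi(x))}U(x,z),\qquad U=Q+\epsilon,\qquad x=\tau-X,\qquad \xi=cz-2X,$$
and fix $\gamma(z),X(z),k(z)$ by
$$\langle\epsilon,iQ\rangle=\langle\epsilon,Q'\rangle=\langle\epsilon,S\rangle=0. \tag{11}$$
If $\eta$ exceeds a small number $\eta_0(\kappa)$, chosen in Step 4, we instead keep $k\equiv1$ and drop the last condition.

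Up to $O(\|\epsilon\|+c^{-1})$, the Jacobian of (11) is diagonal, with entries $-M_k$, $\|Q'\|^2$ and $-\langle\dot Q,S\rangle$. The implicit function theorem thus applies uniformly. Since $g$ is real and odd, Eq. (9) gives
$$k=1+o(\delta),\qquad X=O(\delta),\qquad \epsilon=\delta(g+\mathrm{const}\cdot Q')+o(\delta)\qquad\text{at }z=z_1. \tag{12}$$

Put $\beta=\gamma_z-k$. Equation (3) becomes
$$\epsilon_z=-k_z\dot Q+X_zU_x-i\beta U-i\Xi-i(\mathcal R+Y)U, \tag{13}$$
where
$$\Xi=\Omega U+kU-|U|^2U=L\epsilon-N,\qquad N=Q(2|\epsilon|^2+\epsilon^2)+|\epsilon|^2\epsilon .$$
The part of the XPM potential not absorbed by $\phi$ is
$$Y=-c^{-1}(2X_zQ^2+k_z\dot\Phi_k)(x-\xi)-2(2Q\,\mathrm{Re}\,\epsilon+|\epsilon|^2)(\xi-x).$$

Let $e=\mathcal H(U)-\mathcal H(Q_1)$. Let $z_*$ be the smaller of $T\ell$ and the first point at which $k$ reaches $\kappa$ or $2$. Below, $o(\cdot)$ refers to $c\to\infty$ with the other constants fixed, uniformly in $\alpha$ and $z$.

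**Proposition.** *For $c\ge c_0(\kappa,T)$ the decomposition persists on $[z_1,z_*]$, and there*
$$\|\epsilon\|_{(3)}^2+\eta(k-1)^2\le C_T\delta^2, \tag{14}$$
$$a\left[\|\epsilon\|_{(1)}^2+\eta(k-1)^2\right]-o(\delta^2)\le e\le C\left[\|\epsilon\|_{(1)}^2+\eta(k-1)^2\right]+o(\delta^2), \tag{15}$$
$$e(z_1)=(\nu+o(1))\delta^2,\qquad |e(z'')-e(z')|\le\frac C\ell\int_{z'}^{z''}e\,dz+o(\delta^2)\quad(z'\le z''). \tag{16}$$

*Proof.* We use a continuity argument. Assume $\|\epsilon\|_{(3)}\le K\delta$ and $\xi\ge cz/2$, with a large $K$ to be chosen. Constants $C_K$ may depend on $K$ and $T$, whereas $C_T$ does not depend on $K$.

*Step 1: the parameters.* Differentiate (11), insert Eq. (13), and use Lemma 2. This gives
$$m:=|k_z|+|X_z|+|\beta|\lesssim\|\epsilon\|+\rho .$$
Hence $\xi_z=c+O(K\delta)$, which improves the assumption on $\xi$.

*Step 2: the residual potential.* Let $n=\|\langle x-\xi\rangle^{-1}\epsilon\|$. The product $Q(x)Q(\xi-x)$ and its derivatives are $O(\xi^{-2})$, and $\dot\Phi_k(x)=O(\langle x\rangle^{-3})$ for $x<0$. Together with the Moser product estimate, these facts give
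$$\|N\|_{(3)}+\|YU\|_{(3)}\lesssim\rho+(m+\|\epsilon\|_\infty)\|\epsilon\|_{(3)}=o(\delta), \tag{17}$$
$$\|YU\|\le C_K\,\delta\,(n+\delta/c+\xi^{-3/2}).$$
In particular, $\|\epsilon_z\|\le C_K\delta$. Therefore
$$\frac d{dz}\int\arctan(x-\xi)|\epsilon|^2dx=-\xi_zn^2+O(C_K\delta^2).$$
Integration gives $\int n^2dz\le C_K\delta^2\ell/c$. By the Cauchy–Schwarz inequality, $\int n\,dz\le C_Kc^{-1/2}$. Consequently,
$$\int(\rho+\|YU\|)\,dz=o(\delta), \tag{18}$$
where the integrals extend over the interval on which the assumptions hold.

*Step 3: a normal form.* Introduce the symmetric operators $A_1=L$ and $A_3=-LiLiL$. We claim that, for $j=1,3$,
$$\left|\int_{z'}^{z''}\langle A_j\epsilon,i\mathcal R\epsilon\rangle\,dz\right|\le\frac C\ell\int_{z'}^{z''}\|\epsilon\|_{(j)}^2dz+o(\delta^2). \tag{19}$$

Write $A_j=a_j(D)+A_j'$ with $a_j=(\omega+k)^j$. Each term of $A_j'$ contains a factor $Q^2$. Commuting $x$ through to that factor shows that $(x+i)A_j'$ has order $(j-1)\alpha$. By Lemma 2, $A_j'$ contributes at most $C_K\delta^2\int(c\xi)^{-1}dz=o(\delta^2)$.

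The remaining term is
$$2\langle a_j\epsilon,-i\mathcal R\epsilon\rangle=\langle i[\mathcal R,a_j]\epsilon,\epsilon\rangle .$$
The commutators $[e^{is\phi},a_j]$ have order $j\alpha-1$ and size $c^{-1}$, and $e^{is\phi}-1$ is a multiplier of size $c^{-1}$. Hence, by Eq. (7), $[\mathcal R,a_j]$ equals $[\mathcal R_1,a_j]$ plus an operator of size $c^{-2}$. Both have order $j\alpha-1+\eta\le j\alpha$, and $[\mathcal R_1,a_j]$ has size $c^{-1}$. This proves (19) when $\ell=c$.

For $\eta\le1/2$, let $B_j$ be the symmetric operator with the kernel
$$c^{-1}a_j[p,q]\,\omega[p,q]\,\widehat{\phi'}(p-q).$$
It has order $j\alpha-1+\eta$ and size $c^{-2}$, as do $\partial_\xi B_j$ and $\dot B_j$. Comparison of the kernels gives $c\,\partial_\xi B_j=i[\mathcal R_1,a_j]$. Thus
$$\langle i[\mathcal R_1,a_j]\epsilon,\epsilon\rangle=\frac d{dz}\langle B_j\epsilon,\epsilon\rangle-2\langle B_j\epsilon,\epsilon_z\rangle+O(c^{-2}m\|\epsilon\|_{(j)}^2).$$
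By Eqs. (13) and (17),
$$\epsilon_z=-i\Omega\epsilon-i\mathcal R\epsilon+X_z\epsilon_x+w,\qquad \|w\|_{(j)}\le C\|\epsilon\|_{(j)}+o(\delta).$$
The first three terms produce the quadratic forms of $[\Omega,B_j]$, $B_j\mathcal R$ and $X_z[\partial_x,B_j]$. These have size at most $c^{-2}$ and order at most $j\alpha-1+2\eta\le j\alpha$. Therefore
$$|\langle B_j\epsilon,\epsilon_z\rangle|\lesssim c^{-2}\left(\|\epsilon\|_{(j)}^2+o(\delta^2)\right).$$
The boundary terms $\langle B_j\epsilon,\epsilon\rangle$ are $o(\delta^2)$. This proves (19) when $\ell=c^2$.

*Step 4: the Hamiltonian.* Since $\|U\|^2=M$,
$$2\langle Q,\epsilon\rangle=M-M_k-\|\epsilon\|^2. \tag{20}$$
Expanding $\mathcal H+k\|\cdot\|^2$ about its critical point $Q$ gives
$$e=\langle L\epsilon,\epsilon\rangle+\int_1^k(M_{k'}-M)\,dk'+o(\delta^2).$$
The integral is comparable to $\eta(k-1)^2$, while $(M-M_k)^2\lesssim\eta^2(k-1)^2$. Hence (6) and (11) yield (15) for $\eta\le\eta_0$, if $\eta_0$ is small. For $\eta>\eta_0$, use $k=1$ and the last assertion of Lemma 1. The value of $e(z_1)$ follows from (12).

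The invariance of $\mathcal H$ under shifts and phase rotations gives
$$e_z=2\langle L\epsilon-N,-i(\mathcal R+Y)U\rangle .$$
The terms containing $\mathcal RQ$ or $YU$ integrate to $o(\delta^2)$, by (18). So does $\langle N,i\mathcal R\epsilon\rangle=O(C_K\delta^3/c)$. The remaining term is covered by (19), which together with (15) proves (16). Gronwall's inequality now gives
$$\|\epsilon\|_{(1)}^2+\eta(k-1)^2\le C_T\delta^2,\qquad m\le C_T\delta .$$

*Step 5: the higher norm.* Splitting the frequencies at $|p|=K$, as in Ref. [15], we find
$$\|\epsilon\|_\infty\lesssim\sqrt{\log K}\,\|\epsilon\|_{(1)}+K^{-1}\|\epsilon\|_{(3)}\le C_T\delta\sqrt{\log K}.$$

By Eq. (5), $A_3$ annihilates $iQ$, $Q'$ and $\dot Q$. Also $\langle A_3\epsilon,iL\epsilon\rangle=0$, and $\dot A_3$ and $[\partial_x,A_3]$ have order $2\alpha$. Equations (13) and (17) therefore give
$$\frac d{dz}\langle A_3\epsilon,\epsilon\rangle=-2\langle A_3\epsilon,i\mathcal R\epsilon\rangle+O\!\left(\rho\|\epsilon\|_{(3)}+(m+\|\epsilon\|_\infty)\|\epsilon\|_{(3)}^2\right).$$
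By interpolation, $\langle A_3\epsilon,\epsilon\rangle\ge a\|\epsilon\|_{(3)}^2-C\|\epsilon\|^2$. Using (19), $\delta\ell\le1$ and Gronwall's inequality, we obtain
$$\|\epsilon\|_{(3)}^2\le C_T\delta^2\exp\left(C_T\sqrt{\log K}\right).$$
For $K=K(T)$ large, the right-hand side is below $K^2\delta^2/4$. This closes the argument and proves (14). ∎

We record two consequences. First, by (8),
$$u=e^{i\gamma}U(\tau-X)+o(\delta)\ \text{ in }H^{3\alpha/2},\qquad \mathcal H(u)-\mathcal H(Q_1)=e+o(\delta^2). \tag{21}$$
The second relation follows from the first, because $\|u\|=\|U\|$ and $\Xi=O(\delta)$.

Second, $\int W|u|^2\le C\xi^{-4}+C_T\delta^2$, so Eq. (4) gives $P(u)=O(\delta/c)$. Since $P(u)=-2\langle iQ',\epsilon\rangle+o(\delta)$, we conclude that
$$\langle iQ',\epsilon\rangle=o(\delta). \tag{22}$$

### C. Quasi-elastic collisions: proof of Theorem 2

Take $\kappa=1/2$. By (14), $(k-1)^2\le C_T/(\eta c^4)$. If $\eta c^4$ is large enough, $k$ never reaches $1/2$ or $2$, so $z_*=T\ell$. Then $d\lesssim|k-1|+C_T\delta$ by (21), which is the upper bound.

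Equation (10) follows from (14), (16) and (21). Applying Gronwall's inequality backward to (16) gives
$$e(z)\ge a_T\nu\,\delta^2-o(\delta^2). \tag{23}$$
Finally, $\mathcal H(u)-\mathcal H(Q_1)\lesssim d^2$, because $\|u\|^2=M$ and $Q_1$ is a critical point of $\mathcal H+\|\cdot\|^2$. This proves the lower bound on $d$. ∎

### D. Collisions with strong fractionality: proof of Theorem 3

Assume $\eta\le\sigma\delta^2$, and let the $o(\cdot)$ terms depend on $\sigma$ too. For large $c$ we have $\eta\le\eta_0$ and $\ell=c^2$.

Set $R=c^{1/2}$ and $\zeta(x)=\zeta_0(x/R)$, where $\zeta_0\in C_c^\infty$, $0\le\zeta_0\le1$ and $\zeta_0=1$ on $[-1,1]$. Define
$$\chi=\int_0^x\zeta^2,\qquad \Lambda_R=\chi\partial_x+\tfrac12\zeta^2,\qquad V=-2\langle i\Lambda Q,\epsilon\rangle-\langle i\Lambda_R\epsilon,\epsilon\rangle .$$
The quantity $V$ measures the chirp. We will use $\|\Lambda_R\epsilon\|\le C_TR\delta$, and $\|(\Lambda-\Lambda_R)h\|\lesssim R^{-1/2}$ for localized $h$.

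*The chirp drives the width.* Differentiate $\langle\epsilon,S\rangle=0$ and use $L_-S=\Lambda Q$. This gives
$$k_z\langle\dot Q,S\rangle=\langle\epsilon,i\Lambda Q\rangle+o(\delta)=-\tfrac12V+o(\delta). \tag{24}$$

*The defect drives the chirp.* Put $\Theta=\Lambda Q+\Lambda_R\epsilon$. Equation (13) gives the exact identity
$$\begin{aligned}V_z={}&2\langle\Theta,\Xi\rangle+2\langle\Theta,(\mathcal R+Y)U\rangle+2\beta\langle(\Lambda-\Lambda_R)Q,\epsilon\rangle-2k_z\langle i(\Lambda-\Lambda_R)\dot Q,\epsilon\rangle\\&+2X_z\left[\langle iQ',\epsilon\rangle+\langle i(\Lambda-\Lambda_R)Q',\epsilon\rangle-\langle i\Lambda_R\epsilon,\epsilon_x\rangle\right].\end{aligned}$$
The terms with $\beta$, $k_z$ and $X_z$ are $o(\delta^2)$, where (22) is used for the last one. The second term is $O(\rho+\|YU\|+C_TR\delta^2/c)$, so it integrates to $o(\delta)$ by (18).

To evaluate the first term, let $I=3(\mathrm{Re}\,\epsilon)^2+(\mathrm{Im}\,\epsilon)^2$. Equation (5) gives $L_+\Lambda Q=-\alpha kQ+\eta Q^3$. Using also (20), we find, up to $o(\delta^2)$,
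$$\begin{aligned}2\langle\Lambda Q,L\epsilon\rangle&=\alpha k(\|\epsilon\|^2+M_k-M),\\ -2\langle\Theta,N\rangle&=-\int\left(Q^2+x(Q^2)'\right)I,\\ 2\langle\Lambda_R\epsilon,L\epsilon\rangle&=\langle[\Omega,\Lambda_R]\epsilon,\epsilon\rangle+\int\chi\,(Q^2)'I .\end{aligned}$$

The kernel of $[\Omega,\Lambda_R]$ is $\frac12(p+q)\,\omega[p,q]\,\widehat{\zeta^2}(p-q)$. The identity $p\,\omega'(p)=\alpha\omega(p)$ implies
$$\left|\tfrac12(p+q)\omega[p,q]-\alpha\omega(q)\right|\lesssim|p-q|\,(\langle p\rangle+\langle q\rangle)^\eta .$$
Hence $[\Omega,\Lambda_R]-\alpha\zeta^2\Omega$ has order $\eta$ and size $1/R$. The same is true of $[\Omega,\zeta]$. Adding the three lines and using $\alpha\ge1$, we obtain
$$2\langle\Theta,\Xi\rangle\ge\langle L\zeta\epsilon,\zeta\epsilon\rangle+k\int(1-\zeta^2)|\epsilon|^2-C\eta|k-1|-o(\delta^2).$$
By (11) and (20), all four scalar products in (6) are $o(\delta)$ for $f=\zeta\epsilon$. Therefore
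$$2\langle\Theta,\Xi\rangle\ge a\|\epsilon\|^2-C\eta|k-1|-o(\delta^2).$$

Pass to the variables $t=z/c^2$, $b=c^2V$ and $y=c^2\|\epsilon\|$. The initial point $t_1=z_1/c^2$ tends to zero, and $b(t_1)=o(1)$ by (12). With Eq. (24), we have shown that
$$b(t)\ge\int_{t_1}^t\left(ay^2-C\sigma|k-1|\right)dt'-o(1),\qquad \frac{dk}{dt}=-\mu b+o(1),\qquad a\le\mu\le C. \tag{25}$$
Here $a$ and $C$ depend on $\kappa$, but not on $T$ or $\sigma$.

*The initial stage.* Apply the Proposition with $T=1$. It gives $|b|\le C$, so $|k-1|<1/2$ on an interval $[t_1,t_0]$, where $t_0\le1$ depends only on $\kappa$. On this interval $e\ge a\delta^2$, by (23) and $\nu(1)>0$.

If $\sigma(k-1)^2$ is below a small constant, (15) then implies $\|\epsilon\|_{(1)}\ge a\delta$. The inequality $\|\epsilon\|_{(1)}\le\|\epsilon\|^{2/3}\|\epsilon\|_{(3)}^{1/3}$ and (14) now give
$$y\ge a\quad\text{on }[t_1,t_0]. \tag{26}$$

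*Part (a).* Take $\kappa=1/2$. Suppose that $|k-1|\le\theta/\sigma$ on $[t_1,t_0]$, where $\theta$ is a small absolute constant. Then (26) holds, and (25) gives $b\ge at-o(1)$. Hence $k(t_0)\le1-at_0^2+o(1)$, which is a contradiction for small $\theta$. By (14) and (21), the peak power relative to its input value is $k+O(\delta)$. This proves (a).

*Part (b).* For small $\sigma$, (26) holds automatically. As long as $z\le z_*$, Eq. (25) gives
$$b(t)\ge a\min(t,t_0)-C\sigma T-o(1),$$
and hence
$$k(t)\le1-a_1\max(t-t_0,0)+C\sigma T^2+o(1),$$
with $a_1=a_1(\kappa)>0$. Choose $T=1+2/a_1$, and then $\sigma$ so small that $C\sigma T^2\le1/2$. Then $k$ cannot reach $2$. Nor can it remain above $\kappa$ until $t=T$, where the bound is negative. Thus $k(z_*)=\kappa$, and (14) and (21) complete the proof. ∎

### E. The summary of the results

The change of the peak power is controlled by $d$. Theorems 2 and 3(a) therefore give the following criterion.

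**Corollary.** *Along any sequence of parameters with $1<\alpha\le2$ and $c\to\infty$,*
$$\sup_{z_1\le z\le\ell}d(z)\to0\quad\Longleftrightarrow\quad(\alpha-1)c^4\to\infty .$$

The chart of Ref. [6] thus continues to large $c$ as follows.

| Regime | Outcome |
|---|---|
| $\alpha=2$ | The leading effect on the profile is the familiar shift of magnitude $2M/c^2=4\sqrt2/c^2$. |
| Fixed $\alpha<2$ | The distortion has exact order $c^{-2}$, and the excess Hamiltonian is $\nu(\alpha)c^{-4}$. |
| $c\gg(\alpha-1)^{-1/4}$ | The solitons keep their shape asymptotically. |
| $c\sim(\alpha-1)^{-1/4}$ | The peak power changes by a finite fraction. |
| $1\ll c\ll(\alpha-1)^{-1/4}$ | The solitons broaden by an arbitrarily large factor. |

In particular, for $\alpha<2$ the large-$c$ region labeled elastic in Ref. [6] is only approximately elastic. Moreover, no bound on $c$ that is independent of the LI can guarantee quasi-elastic passage.

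## IV. Conclusion

We have derived the leading inelastic effect of a fast collision between fractional solitons and located the boundary of the elastic region at $c\sim(\alpha-1)^{-1/4}$. The exponent has a simple origin. At order $c^{-2}$, XPM applies the group-velocity operator $\omega'(D)$ to each soliton, and this operator generates a translation only for $\alpha=2$. The resulting excess Hamiltonian, $\sim c^{-4}$, competes with the stiffness of the soliton against changes of its width, $\sim\alpha-1$.

The results are asymptotic in $c$, concern equal solitons, and hold over distances $T\ell$ with arbitrary fixed $T$. They do not determine the limit $z\to\infty$, the numerical constants in the threshold, or the rebound and merger observed at small $c$. These questions remain for further work.

## References

[1] L. F. Mollenauer, S. G. Evangelides, and J. P. Gordon, J. Lightwave Technol. **9**, 362 (1991).

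[2] A. Peleg, M. Chertkov, and I. Gabitov, Phys. Rev. E **68**, 026605 (2003).

[3] W. K. Abou Salem, J. Fröhlich, and I. M. Sigal, Commun. Math. Phys. **291**, 151 (2009).

[4] G. Perelman, Ann. Inst. H. Poincaré C **28**, 357 (2011); A. Moutinho, arXiv:2403.12336.

[5] S. Liu, Y. Zhang, B. A. Malomed, and E. Karimi, Nature Commun. **14**, 222 (2023).

[6] T. Zangmo, T. Mayteevarunyoo, and B. A. Malomed, *Interactions between fractional solitons in bimodal fiber cavities*, arXiv:2405.06792.

[7] W. Luo, Y. Li, K. Nakkeeran, and R. Zhou, Phys. Rev. A **112**, 053522 (2025).

[8] R. J. Decker, A. Demirkaya, T. J. Alexander, and P. G. Kevrekidis, arXiv:2602.17175.

[9] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[10] J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).

[11] Y. Martel and F. Merle, Geom. Funct. Anal. **11**, 74 (2001); F. Merle and P. Raphaël, Ann. of Math. **161**, 157 (2005); T. Kim, S. Kwon, and J. Park, arXiv:2607.28192.

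[12] J. Krieger, E. Lenzmann, and P. Raphaël, Arch. Ration. Mech. Anal. **209**, 61 (2013).

[13] D. E. Pelinovsky, V. V. Afanasjev, and Yu. S. Kivshar, Phys. Rev. E **53**, 1940 (1996).

[14] R. L. Frank and E. Lenzmann, Acta Math. **210**, 261 (2013).

[15] H. Brezis and T. Gallouet, Nonlinear Anal. **4**, 677 (1980).
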